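# A short proof of Katzman's theorem on complete intersection edge algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzman proved that the edge algebra of a bipartite graph is a complete intersection if and only if any two chordless cycles have at most one edge in common. We give a short, self-contained proof. For sufficiency, we delete an end of a longest induced path. For necessity, we read off a zerodivisor from the relation among the $2\times2$ minors of a $2\times3$ matrix.

## 1. Introduction

Graphs are finite and simple, and need not be connected. A *hole* is a cycle without chords. Let $k$ be any field, let $G$ be a graph, and put $S=k[t_e : e\in E(G)]$. The *edge algebra* $k[G]$ is the image of
$$\varphi\colon S\to k[x_v : v\in V(G)],\qquad t_{uv}\mapsto x_ux_v .$$
It is a domain, and $I_G=\ker\varphi$ is a homogeneous ideal containing no monomial.

The only result we quote is a textbook fact. It follows from the graded Nakayama lemma and the Cohen–Macaulay property of $S$ (see [2, §§1.5, 2.1]).

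> For a proper homogeneous ideal $I\subset S$, the following are equivalent: $I$ is generated by $\operatorname{ht} I$ elements; $I$ is generated by a regular sequence; every irredundant set of homogeneous generators of $I$ is a regular sequence, in any order.

The algebra $k[G]$ is a *complete intersection* when these conditions hold for $I_G$.

**Theorem** (Katzman [7, Theorem 3.5]). *Let $G$ be a bipartite graph. Then $k[G]$ is a complete intersection if and only if any two distinct holes of $G$ have at most one edge in common.*

### Earlier work

Simis [8] showed that, for connected bipartite $G$, the algebra $k[G]$ is a complete intersection exactly when $G$ has $|E(G)|-|V(G)|+1$ holes. Katzman's proof goes through this count, using the formula for $\dim k[G]$. For necessity he tracks the number of holes under edge contractions [7, Lemma 3.4]. For sufficiency he finds an edge lying in exactly one hole. This is the hard step, and it takes a case analysis of a minimal cycle in the incidence graph of edges and holes [7, Lemma 3.3].

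Gitler, Reyes and Villarreal [6, Theorem 2.13] identified the graphs attaining the count as the *ring graphs*. They showed that these are also the graphs that satisfy Katzman's condition and contain no subdivision of $K_4$. Their argument reproves necessity through linear dependence in the cycle space. For the converse they delete a vertex of degree two, but they obtain that vertex from the additional hypothesis on $K_4$, by Dirac's theorem. Sufficiency can also be deduced from the decomposition theorems for graphs without thetas, prisms, pyramids and wheels [3, 5], which then carry the difficulty.

On the algebraic side, Tatakis and Thoma [9, Proposition 3.2] use the Fischer–Shapiro theorem on mixed dominating matrices [4]. They deduce that, in a complete intersection, two walks in a minimal generating set cannot share two consecutive edges. Bermejo, García-Marco and Reyes [1, §3] find vertices of small degree, but as a consequence of the complete intersection property.

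### What is new

The theorem is Katzman's, and the contribution here is the proof. To my knowledge, the following two steps have not been used for it before.

1. Katzman's condition by itself forces an end of a longest induced path to have degree at most two (Lemma 2). This one-paragraph observation replaces the case analysis and the structure theorems.
2. If two holes share two edges, identity (1) below exhibits an explicit monomial that annihilates one minimal generator modulo the others. This replaces the contraction and cycle-space arguments. The same identity is already needed to find the generators.

As a result, the proof never counts holes and never computes a dimension. It needs no Gröbner bases and no reduction to components or blocks.

Three ingredients are borrowed, and all three are proved below. Lemma 1 is known [7, Theorem 3.2], [8], [10]. The path $P$ in the proof of necessity is chosen as in [7, Lemma 3.4] and [6, Lemma 2.10]. The remark that a vertex of degree two lies on at most one hole appears in [6].

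## 2. The generators

From now on $G$ is bipartite, with sides $X$ and $Y$. The edges of a cycle $C$ fall alternately into two perfect matchings of $C$. Let $C^+$ and $C^-$ be the products of the variables of these matchings, and put
$$f_C=C^+-C^-\in I_G .$$
This homogeneous binomial is defined up to sign. For a hole $C$, let $J_C\subseteq I_G$ be the ideal generated by the $f_D$ for all holes $D\ne C$.

Let $C$ be any cycle, and let $P$ be a path that meets $C$ only in its two distinct ends $u,w$ and has no edge in $C$. Let $Q$ and $R$ be the two arcs of $C$ from $u$ to $w$. For $T\in\{P,Q,R\}$, read from $u$, let $T^+$ be the product of the variables of its odd-numbered edges, and $T^-$ that of its even-numbered edges. An empty product is $1$. In each of the three cycles formed by these paths, the two edges at $u$ belong to different matchings. So, with suitable signs,
$$f_C=Q^+R^--Q^-R^+,\qquad f_{P\cup R}=P^+R^--P^-R^+,\qquad f_{P\cup Q}=P^+Q^--P^-Q^+ .$$
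These are the $2\times2$ minors of a $2\times3$ matrix, and expanding gives the usual relation
$$P^-f_C=Q^-f_{P\cup R}-R^-f_{P\cup Q}. \tag{1}$$

**Lemma 1.**

(a) *For every cycle $C$, the binomial $f_C$ lies in the ideal generated by the $f_D$ with $D$ a hole and $V(D)\subseteq V(C)$.*

(b) *The binomials of the holes generate $I_G$.*

(c) *They do so irredundantly: $f_C\notin J_C$ for every hole $C$.*

*Proof.* (a) If $C$ has a chord, apply (1) with $P$ equal to that chord. Then $P^-=1$, and $P\cup Q$ and $P\cup R$ are shorter cycles with vertices in $V(C)$. Induct on the length.

(b) Since $\varphi$ sends monomials to monomials, $I_G$ is spanned by the differences $a-b$ of monomials with $\varphi(a)=\varphi(b)$. By (a), it suffices to show that each such difference lies in the ideal generated by the binomials of all cycles. We induct on the degree. We may assume that $a\neq b$ and, after cancelling common factors, that $a$ and $b$ are coprime.

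Direct the edges occurring in $a$ from $X$ to $Y$, and those occurring in $b$ from $Y$ to $X$. These two disjoint sets of edges cover the same vertices, so every covered vertex has an outgoing edge. Hence there is a directed cycle $C$, and its edges come alternately from $a$ and $b$. Write $a=a'C^+$ and $b=b'C^-$. Then $\varphi(a')=\varphi(b')$ and
$$a-b=a'f_C+C^-(a'-b'),$$
and the induction hypothesis applies to $a'-b'$.

(c) Set $t_e=0$ for all edges $e$ not in $C$. This leaves $f_C$ unchanged. Since $C$ has no chord, every other hole $D$ has a vertex outside $C$. Both terms of $f_D$ involve an edge at that vertex, so $f_D$ becomes zero. ∎

## 3. A vertex of degree at most two

**Lemma 2.** *If $G$ is nonempty and any two distinct holes have at most one edge in common, then $G$ has a vertex of degree at most two.*

*Proof.* Let $v_0v_1\dots v_\ell$ be a longest induced path, and suppose that $\deg v_0\ge3$. Then $v_0$ has two neighbours $y\neq z$ off the path. The longer path $yv_0\dots v_\ell$ is not induced, so $y$ is adjacent to some $v_i$ with $i\ge1$. Take the least such $i$. Then $yv_0\dots v_iy$ is a hole, and $i\ge2$ because $G$ has no triangle. In the same way we get a hole $zv_0\dots v_jz$ with $j\ge2$. These two distinct holes share the edges $v_0v_1$ and $v_1v_2$, a contradiction. ∎

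## 4. Proof of the theorem

**Sufficiency.** Suppose that any two distinct holes have at most one edge in common. We induct on $|V(G)|$, the empty graph being trivial. By Lemma 2 there is a vertex $v$ of degree at most two. Put $H=G-v$.

The holes of $H$ are the holes of $G$ that avoid $v$, so by induction $I_H$ is generated by a regular sequence. This sequence stays regular when we adjoin the variables of the edges at $v$. Moreover, $S/I_HS$ is a polynomial ring over $k[H]$, hence a domain.

Two holes through $v$ would share both edges at $v$, so there is at most one. If there is none, then $I_G=I_HS$ by Lemma 1(b), and we are done. If there is one, say $C$, then Lemma 1(b) gives $I_HS=J_C$ and $I_G=I_HS+(f_C)$. By Lemma 1(c), $f_C$ is nonzero in the domain $S/I_HS$. Appending $f_C$ therefore gives a regular sequence that generates $I_G$.

**Necessity.** Suppose that distinct holes $C$ and $D$ share two edges, and hence at least three vertices. Start at a vertex of $D$ outside $C$, and follow $D$ in both directions until it first meets $C$. This gives a path $P$ with at least two edges that meets $C$ only in its two distinct ends $u,w$. These ends are not adjacent. Otherwise $D$, having no chord, would consist of $P$ and the edge $uw$, and would share only two vertices with $C$.

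Thus both arcs $Q,R$ of $C$ from $u$ to $w$ have an interior vertex, so each of the cycles $P\cup Q$ and $P\cup R$ misses a vertex of $C$. By Lemma 1(a), their binomials lie in $J_C$. Now (1) gives
$$P^-f_C\in J_C .$$
But $P^-\notin J_C$, because $I_G$ contains no monomial. So $f_C$ is a zerodivisor modulo $J_C$.

By Lemma 1(b) and (c), the binomials of the holes form an irredundant set of homogeneous generators of $I_G$. Listed with $f_C$ last, they are not a regular sequence. Hence $k[G]$ is not a complete intersection. ∎

**Remark.** Lemma 2 and the proof of sufficiency use only that no two distinct holes share two *consecutive* edges. For bipartite $G$, this formally weaker condition is therefore also equivalent to $k[G]$ being a complete intersection.

## References

Numbered statements refer to the arXiv versions where these are listed.

[1] I. Bermejo, I. García-Marco and E. Reyes, *Graphs and complete intersection toric ideals*, J. Algebra Appl. 14 (2015); arXiv:1210.1950.

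[2] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[3] M. Conforti, G. Cornuéjols, A. Kapoor and K. Vušković, *Universally signable graphs*, Combinatorica 17 (1997), 67–77.

[4] K. G. Fischer and J. Shapiro, *Mixed matrices and binomial ideals*, J. Pure Appl. Algebra 113 (1996), 39–54.

[5] I. Gitler, E. Reyes and J. A. Vega, *Complete intersection toric ideals of oriented graphs and chorded-theta subgraphs*, J. Algebraic Combin. 38 (2013); arXiv:1212.6429.

[6] I. Gitler, E. Reyes and R. H. Villarreal, *Ring graphs and complete intersection toric ideals*, Discrete Math. 310 (2010), 430–441; arXiv:math/0603718.

[7] M. Katzman, *Bipartite graphs whose edge algebras are complete intersections*, J. Algebra 220 (1999), 519–530; arXiv:math/0209348.

[8] A. Simis, *On the Jacobian module associated to a graph*, Proc. Amer. Math. Soc. 126 (1998), 989–997.

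[9] C. Tatakis and A. Thoma, *On complete intersection toric ideals of graphs*, J. Algebraic Combin. 38 (2013); arXiv:1110.1059.

[10] R. H. Villarreal, *Rees algebras of edge ideals*, Comm. Algebra 23 (1995), 3513–3524.
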